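\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\tc}{\underline{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Ozsv\'ath--Szab\'o invariants of Legendrian fibrations]{Ozsv\'ath--Szab\'o invariants and fillability of Legendrian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiggini's first examples of tight contact structures with trivial Ozsv\'ath--Szab\'o invariant live on a Seifert manifold and have negative maximal twisting number. For every contact structure with negative maximal twisting number on every Seifert manifold we decide whether the invariant vanishes, and whether the structure is weakly or strongly fillable. Over non-orientable bases a new local cause of vanishing appears, whose exact range we determine. It yields hyperbolic contact manifolds with Anosov Reeb flow and trivial invariant.
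\end{abstract}

\maketitle

\section{Introduction}

The contact invariant of Ozsv\'ath and Szab\'o \cite{OS1} is a class $c(\xi)\in\widehat{HF}(-Y;\Z)/\pm1$ attached to a closed cooriented contact three-manifold $(Y,\xi)$. It has a refinement $\tc(\xi)$ with coefficients twisted by $\Z[H_2(Y)]$. Recall that a compact symplectic manifold $(X,\omega)$ with oriented boundary $Y$ is a \emph{weak filling} if $\omega|_\xi>0$, and a \emph{strong filling} if moreover $\omega|_Y$ is the differential of a contact form for $\xi$. A weak filling forces $\tc(\xi)\neq0$, and a strong one forces $c(\xi)\neq0$.

Ghiggini \cite[Theorem 1.1]{Gh} considered Giroux's weakly fillable contact structures $\xi_k$ on the $0$-surgery $M_0$ of the right-handed trefoil, and proved that $c(\xi_k)$ vanishes modulo $2$ when $k$ is even. After further work of Lisca and Stipsicz \cite{LS}, this was explained by Ghiggini, Honda and Van Horn-Morris \cite{GHV}: positive Giroux torsion implies $c(\xi)=0$. Examples without torsion were then found by Massot \cite{Ma2} among circle-invariant structures, by Wendl \cite{We} and Lisi, Van Horn-Morris and Wendl \cite{LVW} through planar torsion (in embedded contact homology), and by Baldwin and Etnyre \cite{BE} on hyperbolic manifolds.

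We follow another feature of Ghiggini's examples. A \emph{Legendrian fibration} is a Seifert fibration $Y\to B$ of a contact manifold whose fibres are Legendrian. It is a fibrewise cover, of some \emph{degree} $n\geq1$, of the unit cotangent bundle $S^*B$. The manifold $(M_0,\xi_k)$ is a Legendrian fibration of degree $6k-1$ over $S^2(2,3,6)$. More generally, the \emph{maximal twisting number} $t(\xi)$ of a contact structure on a Seifert manifold is the largest value of $\min(0,tn(F))$, where $F$ is a regular fibre which is Legendrian for a structure isotopic to $\xi$, and $tn$ compares the contact framing with that of the fibration. A Legendrian fibration of degree $n$ over a flat or hyperbolic base has $t(\xi)=-n$; see \cite{Gi2,Ma1}.

One family plays a special role. The Legendrian circle bundles of degree $n$ over the Klein bottle $\K$ are the quotients $N_{n,h}$, for $h\in\Z/n\Z$, of
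$$\big(\R^2\times\R/2\pi n\Z,\ \ker(\cos\theta\,dx+\sin\theta\,dy)\big)$$
by $(x,y,\theta)\mapsto(x+1,-y,-\theta)$ and $(x,y,\theta)\mapsto(x,y+1,\theta+2\pi h)$. If $\gcd(n,h)=1$, then $N_{n,h}$ is contactomorphic to $S^*\K$. Our main result is the following.

\begin{theorem}\label{main}
Let $Y$ be a closed Seifert manifold with base $B$, and let $\xi$ be a contact structure on $Y$ with $t(\xi)=-n<0$.
\begin{enumerate}
\item Suppose that $B$ is orientable. Then $\xi$ is weakly fillable. If $Y$ is a torus bundle and $\xi$ has positive Giroux torsion, then $c(\xi)=0$. In every other case $\xi$ is strongly fillable and $c(\xi)\neq0$ modulo $2$.
\item Suppose that $B$ is not orientable. If $n=1$, or if $\xi$ is obtained from some $N_{n,h}$ with $\gcd(n,h)=1$ by negative contact surgeries on a possibly empty set of fibres, then $\xi$ is Stein fillable. In every other case $\tc(\xi)=0$; hence $c(\xi)=0$ and $\xi$ is not weakly fillable.
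\end{enumerate}
\end{theorem}

The vanishing statement in (1), which contains Ghiggini's theorem, is quoted from \cite{GHV}. For base $S^2$, Cavallo and Matkovi\v c \cite{CM1,CM2} have classified the structures with $t(\xi)<0$ and proved their fillability and the non-vanishing of their invariants away from torus bundles. The proof of (1) in higher genus assembles ideas from \cite{Gi2,Ho2,LM,Ma1}. The main novelty is (2), where vanishing is the rule. It comes from a criterion which applies to arbitrary contact manifolds and is optimal.

\begin{theorem}\label{local}
Let $C$ be a Legendrian circle bundle of degree $n$ over a compact connected surface $R$ with non-empty boundary. If $R$ is orientable, or $n=1$, or $C$ is the restriction to a subsurface of some $N_{n,h}$ with $\gcd(n,h)=1$, then $C$ embeds in a strongly fillable closed contact manifold. In every other case $\tc(\xi)=0$ for all closed contact manifolds $(Y,\xi)$ which contain $C$.
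\end{theorem}

These results should be compared with a theorem going back to Mitsumatsu \cite{Mi}, see \cite{Hz}: a contact structure with an Anosov Reeb flow is strongly fillable if the stable and unstable bundles are orientable. Without orientability even the non-vanishing of the invariant fails.

\begin{theorem}\label{anosov}
Infinitely many hyperbolic rational homology spheres carry a contact structure $\xi$ which has an Anosov Reeb flow, satisfies $c(\xi)=0$, and is not weakly fillable.
\end{theorem}

Each of these manifolds has a strongly fillable double cover. The same is true of the Legendrian fibrations over hyperbolic bases in Theorem \ref{main}(2), so their vanishing is not caused by Giroux torsion. We know of no earlier example of an Anosov Reeb flow with trivial invariant.

Like \cite{HKM,Ma2}, we prove vanishing with the bypass relation for circle-invariant contact structures. Our structures are not invariant along their fibres. However, the neighbourhood of a vertical Klein bottle has a second Seifert fibration, and we apply the relation there. This changes the contact structure without affecting the vanishing of $\tc$, and we show that the result is overtwisted.

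\section{Contact Ozsv\'ath--Szab\'o invariants}

\subsection{General properties}
Contact structures are cooriented, and three-manifolds are oriented by them. We need only the following formal properties of the invariants.

\begin{theorem}\label{props}
Let $(Y,\xi)$ be a closed contact manifold.
\begin{enumerate}
\item If $\xi$ is overtwisted, then $\tc(\xi)=0$. If $\tc(\xi)=0$, then the invariant vanishes for every coefficient ring \cite{OS1,GH}.
\item If $\xi$ is weakly fillable, then $\tc(\xi)\neq0$ \cite[Theorem 4.2]{OS2}. If it is strongly fillable, then $c(\xi)\neq0$ modulo $2$ \cite[Theorem 2.13]{Gh}.
\item If $c(\xi)=0$, the same holds after a contact $(+1)$-surgery \cite[Theorem 4.2]{OS1}.
\item If $\xi$ has positive Giroux torsion, then $c(\xi)=0$ \cite{GHV}.
\end{enumerate}
\end{theorem}

A negative contact surgery is a Legendrian surgery on a link \cite{DG}, so it preserves weak, strong and Stein fillability; see \cite{EH,Go}. A weak filling whose symplectic form is exact on the boundary can be modified into a strong one \cite[Proposition 3.1]{El}.

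\subsection{The bypass relation}
The \emph{dividing set} of a circle-invariant contact structure is the set of Legendrian orbits, a multicurve in the orbit space. It determines the structure up to isotopy; see \cite{Gi2}. Mark points $1,\dots,6$ in cyclic order on the boundary of a disc $\Delta$, and consider the systems of arcs
$$\Gamma_0=\{16,25,34\},\qquad \Gamma_1=\{12,36,45\},\qquad \Gamma_2=\{23,14,56\}.$$

\begin{theorem}[{\cite[Section 7]{HKM}, \cite[Section 5]{Ma2}}]\label{bypass}
Let $\zeta_0,\zeta_1,\zeta_2$ be contact structures on a closed manifold which agree outside a solid torus $\Delta\times S^1$ and are invariant inside it, with dividing sets $\Gamma_0,\Gamma_1,\Gamma_2$. If two of the classes $\tc(\zeta_i)$ vanish, so does the third.
\end{theorem}

Indeed, a signed sum of the three sutured invariants of the solid torus is zero, and the twisted gluing map of \cite{GH} is linear. The three structures are also homotopic as plane fields relative to the complement of the solid torus. This is because an invariant plane field on $\Delta\times S^1$ is a map $\Delta\to S^2$, and so is determined up to homotopy relative to the boundary by its relative Euler number.

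\section{Legendrian circle bundles which force the invariant to vanish}

We say that a compact contact manifold \emph{kills the invariant} if $\tc=0$ for every closed contact manifold containing it. We detect overtwistedness by Giroux's criterion: a convex torus or annulus with a contractible dividing curve has no tight neighbourhood.

\subsection{Legendrian fibrations}
Let $\pi\colon(C,\xi)\to R$ be a Legendrian circle bundle of degree $n$. The covering $C\to S^*R$ sends $z$ to the cooriented line $d\pi(\xi_z)$. Vector fields on $R$ lift to contact vector fields, so the torus over a two-sided simple closed curve $\gamma$ is convex. It has $2\gcd(n,h)$ dividing curves, where $h\in\Z/n\Z$ is the monodromy of the covering along a section over $\gamma$ which makes a constant angle with $\gamma$.

Let $T_1,\dots,T_r$ be the boundary tori of $C$, and let $B$ be the closed surface obtained by capping off $R$. We measure slopes on $T_i$ so that the fibre has slope $\infty$, and so that the standard neighbourhood of a regular fibre with twisting $-n$ and meridian $0$ has dividing slope $1/n$. Slopes are then defined up to adding an integer on each $T_i$. Given a choice, let $b$ be the Euler number of the bundle over $B$ obtained by filling all slopes $0$. Filling slopes $r_i$ instead amounts to $(-1/r_i)$-surgeries on its fibres, and gives a Seifert manifold with Euler number $e=b+\sum r_i$.

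The torus $T_i$ has dividing slope $s_i=y_i/n$ for an integer $y_i$, and has $2d_i$ dividing curves, where $d_i=\gcd(n,y_i)$. Moreover
\begin{equation}\label{index}
nb+\sum_i(y_i-1)=-\chi(B).
\end{equation}
In fact the covering multiplies $b$ and all slopes by $n$, and filling the slopes $y_i-1$ on $S^*R$ gives $S^*B$, whose Euler number is $-\chi(B)$.

We use the following parts of the classification of tight contact structures on solid and thickened tori \cite{Gi1,Ho1}.
\begin{itemize}
\item[(T1)] Dividing slopes increase cyclically as one moves away from the core of a solid torus. Every slope after the meridian, up to and including the boundary slope, occurs on a convex torus with two dividing curves. Likewise, all intermediate slopes occur in a thickened torus.
\item[(T2)] Extra dividing curves on a boundary torus can be split off in a non-rotative layer. A tight thickened torus with equal boundary slopes is invariant under the circle action of that slope.
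\item[(T3)] A tight solid torus with two dividing curves is a standard neighbourhood followed by basic slices, along the shortest increasing Farey path from the meridian $r$ to the boundary slope $s$. Every choice of signs is tight. If $\rho<r<s$ and $\rho$ is a Farey neighbour of $s$, all these structures arise by negative contact surgery on the core of the standard neighbourhood with meridian $\rho$ \cite{DG}.
\end{itemize}

The next four lemmas are essentially known; see \cite{Gi2,Go,Ho2,LM,Ma1}. We give the arguments because our base may be non-orientable.

\begin{lemma}\label{extend}
If $\alpha>0$ and $\alpha y_i-\beta n=1$, the Legendrian fibration extends over the solid torus with meridian $\beta/\alpha$ attached to $T_i$, and this solid torus is a standard neighbourhood of its core.
\end{lemma}
\begin{proof}
Divide the degree $n$ bundle $D^2\times\R/2\pi n\Z$ by the free action generated by $(z,\theta)\mapsto(e^{2\pi in/\alpha}z,\theta+2\pi n/\alpha)$. The quotient is a standard neighbourhood of a fibre of multiplicity $\alpha$. Its dividing slope $y'/n$ and its meridian $\beta'/\alpha$ therefore satisfy $\alpha y'-\beta'n=1$, so they agree with $y_i/n$ and $\beta/\alpha$ after adding an integer. The two coverings then match near $T_i$.
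\end{proof}

\begin{lemma}\label{stein}
Let $n=1$, and attach to $C$ tight solid tori with meridians $r_i<s_i$, normalised so that $0\le r_i<1$. The result is filled by a Stein structure on the plumbing of the disc bundle of Euler number $b$ over $B$ with the chains of spheres given by the continued fractions of the $-1/r_i$.
\end{lemma}
\begin{proof}
The boundary of the Stein domain $D^*R$ is the union of $C$ and standard neighbourhoods of the Legendrian link $\partial R$, whose meridians are fibres. By (T3) our manifold is obtained by contact $(r_i-s_i)$-surgeries on $\partial R$. The first handle of each surgery caps off a component of $\partial R$, and the others form the chain, which is empty if $r_i=0$.
\end{proof}

\begin{lemma}\label{weak}
Let $(Y,\xi)$ be obtained from a closed Legendrian fibration over an orientable base by negative contact surgeries on a possibly empty set of fibres. Then $\xi$ is weakly fillable. It is strongly fillable if $e(Y)\neq0$.
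\end{lemma}
\begin{proof}
Before the surgeries, let $\lambda$ be a contact form and $A$ a connection form. On the associated orbifold disc bundle, with radial coordinate $\varrho$, the form $\pi^*\omega_B+\varepsilon\,d(\varrho^2A)$ is symplectic for an area form $\omega_B$ and small $\varepsilon>0$. Resolving its cyclic singularities gives a weak filling of $\ker(\lambda+\varepsilon A)$, which is isotopic to $\ker\lambda$. The symplectic form vanishes on vertical tori, and this remains true away from the surgeries. If $e(Y)\neq0$ these tori span $H_2(Y;\R)$, so the form is exact on $Y$.
\end{proof}

\begin{lemma}\label{normal}
Let $\zeta$ be a tight contact structure with $t(\zeta)=-m$ on a closed Seifert manifold, or on a circle bundle with convex boundary. After an isotopy relative to the boundary there is a circle bundle $C'$, whose complement consists of fibred solid tori in the first case and of boundary collars in the second, with the following property. If $m>0$, then $C'$ is Legendrian of degree $m$. If $m=0$, then $\zeta|_{C'}$ is locally invariant along the fibres, and $\partial C'$ is convex with slope $\infty$.
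\end{lemma}
\begin{proof}
Take a standard neighbourhood of a fibre with twisting $-m$. We build $C'$ from it by adding neighbourhoods of vertical annuli, which we make convex with Legendrian boundary of twisting $-m$. If $m>0$, a boundary-parallel dividing arc would contradict maximality. So each annulus is crossed by $2m$ arcs, and by Giroux flexibility it can be foliated by Legendrian circles, as can its invariant neighbourhood. If $m=0$, tightness makes all dividing curves vertical, and the characteristic foliations can be made invariant. The annuli lie over arcs, so orientability of the base plays no role.
\end{proof}

\subsection{Contact structures near a vertical Klein bottle}
From now on in this section $n\geq2$ and $R$ is not orientable, unless otherwise stated. The part of $C$ over a M\"obius band in $R$ is
$$Q=\big(\R\times[-\tfrac14,\tfrac14]\times\R/2\pi n\Z\big)\big/\,(x,y,\theta)\sim(x+1,-y,-\theta),$$
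with $\xi=\ker(\cos\theta\,dx+\sin\theta\,dy)$. A priori the gluing sends $\theta$ to $2\pi j-\theta$, but translating $\theta$ by $\pi j$ removes the constant.

The contact vector field $\partial_x$ generates a circle action on $Q$. The orbit space is a disc $D$ with two cone points of order two, $p=(0,0)$ and $p'=(0,\pi n)$ in the coordinates $(y,\theta)$. Each annulus $\{x=\mathrm{const}\}$ is convex, and is a double cover of $D$ branched at $p$ and $p'$. The dividing set $\{\cos\theta=0\}$ consists of $n$ parallel arcs $\gamma_1,\dots,\gamma_n$ in $D$. They cut $D$ into regions $D_0,\dots,D_n$, where $D_j$ is the image of the strip $|\theta-j\pi|<\pi/2$. Thus $p\in D_0$ and $p'\in D_n$.

Call a contact structure on $Q$ \emph{admissible} if it is invariant, agrees with $\xi$ near $\partial Q$, and is divided by $n$ arcs which avoid the cone points and join the same pairs of endpoints as the $\gamma_j$. We number its arcs and regions in the same way.

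\begin{lemma}\label{move}
Let $\zeta$ be admissible, with a cone point in $D_j$, and let $j'=j\pm2$ lie between $0$ and $n$. There is an admissible $\zeta'$ for which this cone point lies in $D_{j'}$ and the other keeps its region, such that:
\begin{enumerate}
\item $\zeta$ and $\zeta'$ are homotopic relative to $\partial Q$;
\item in any closed contact manifold, replacing $\zeta$ by $\zeta'$ does not affect whether $\tc$ vanishes.
\end{enumerate}
Only the two arcs between $D_j$ and $D_{j'}$ are changed.
\end{lemma}
\begin{proof}
Say the cone point is $p$ and $j'=j+2$. Draw an arc which leaves $\gamma_{j+1}$ into $D_j$ and returns to $\gamma_{j+1}$, cutting off a disc which contains $p$ but not $p'$. Continue it across $\gamma_{j+1}$ and through $D_{j+1}$ until it ends on $\gamma_{j+2}$. A thin neighbourhood $\Delta$ of this arc meets the dividing set in $\Gamma_0$. We choose the labels so that $1$ and $2$ are joined outside $\Delta$ by a segment of $\gamma_{j+1}$. Then $5,6$ lead to the ends of $\gamma_{j+1}$, and $3,4$ lead to the ends of $\gamma_{j+2}$.

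Replacing $\Gamma_0$ by $\Gamma_1$ creates a closed curve around $p$ alone. Its preimage in the annulus $\{x=0\}$ bounds a disc, so this structure is overtwisted.

Replacing $\Gamma_0$ by $\Gamma_2$ gives an admissible structure $\zeta'$, whose new arcs pass through $5,6$ and through $3,2,1,4$. The segments $12$ and $34$ of $\partial\Delta$ now belong to the same region, so $p$ lies in $D_{j+2}$. Theorem \ref{bypass} and the remark after it give (1) and (2).
\end{proof}

\begin{prop}\label{torus}
Suppose that a two-sided simple closed curve $\gamma\subset R$ meets a one-sided simple closed curve transversely in one point. If the torus $T=\pi^{-1}(\gamma)$ has $2d\geq4$ dividing curves, then $C$ kills the invariant.
\end{prop}
\begin{proof}
Take $Q$ around the one-sided curve, with $T\cap Q=\{x=0\}$. Extend $\partial_x$ to a contact vector field transverse to $T$ by lifting a vector field from $R$. The dividing curves cut $T$ into annuli. The one containing the strip $|\theta|<\pi/2$ meets $Q$ in the strips $|\theta-j\pi|<\pi/2$ with $j\equiv0\pmod{2d}$.

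Use Lemma \ref{move} to move $p$ into $D_2$. The vector field is still contact. Since $D_0$ now contains no branch point, the strip with $j=0$ is replaced by two half-discs. The other strips of our annulus are unchanged, because $2d\geq4$. Hence the annulus has become a disc, and the new structure is overtwisted.
\end{proof}

\begin{cor}\label{genus}
If $B$ is neither $\R P^2$ nor $\K$, then $C$ kills the invariant.
\end{cor}
\begin{proof}
The surface $R$ contains a punctured torus and a disjoint M\"obius band. For a flat structure on the punctured torus, the monodromy $h$ along straight closed curves is the restriction of a homomorphism $\Z^2\to\Z/n\Z$. Its kernel contains a primitive class, represented by a curve $\gamma$ whose torus has $2n$ dividing curves. The band sum of a dual curve with the core of the M\"obius band is one-sided and meets $\gamma$ once.
\end{proof}

\begin{lemma}\label{flat}
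Let $n\geq3$ be odd, and let $C$ be the complement of neighbourhoods of finitely many fibres, including the singular ones, in a Legendrian fibration of degree $n$ over $\R P^2(2,2)$. Then $C$ kills the invariant.
\end{lemma}
\begin{proof}
The orbifold is flat, and the fibration is the quotient of $\R^2\times\R/2\pi n\Z$ by the group generated by
$$g_1(x,y,\theta)=(x+1,-y,-\theta),\qquad g_2(x,y,\theta)=(-x,y+1,\theta_0-\theta),$$
where $\theta_0\equiv\pi\pmod{2\pi}$. Since $(g_1g_2)^2=1$, we have $\theta_0=\pi n$. We may assume that $C$ contains $Q=\{|y|\le\frac14\}$ and the embedded torus $T=\{x=\frac14\}$. This torus is convex for $\partial_x$ and crosses $Q$ twice, near $y=0$ and near $y=1$.

Move $p$ into $D_2$ and $p'$ into $D_{n-2}$. Consider the strip $|\theta|<\pi/2$, $\frac14\le y\le\frac34$ of $T$. It enters $Q$ over $D_0$ at one end and, through $g_2$, over $D_n$ at the other. Neither region contains a cone point any longer, so the strip is capped by two half-discs. The new structure is therefore overtwisted.
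\end{proof}

\subsection{Comparison of the homotopy invariants}
In the remaining cases we do not exhibit an overtwisted disc. We show instead that the homotopy class of the modified structure is incompatible with tightness. Normalise the slopes so that $1\le y_i\le n$.

\begin{prop}\label{list}
Suppose that $B$ is $\R P^2$ or $\K$, that $\chi(R)<0$, and that $C$ does not kill the invariant. Then one of the following holds:
\begin{itemize}
\item[(K)] $B=\K$ and all $y_i$ equal $1$;
\item[(M)] $B=\R P^2$, one $y_i$ equals $n$, and the others equal $1$;
\item[(P)] $B=\R P^2$, two $y_i$ equal $(n+1)/2$, and the others equal $1$.
\end{itemize}
\end{prop}

The proof occupies this subsection. By \eqref{index} the integer $k=-b-\chi(B)$ is non-negative.

Apply Lemma \ref{move} until $p$ lies in $D_{n-1}$ or $D_n$. By hypothesis the resulting structure $\xi'$ on $C$ is tight. There is a curve in $D$ which surrounds both cone points and crosses the dividing set twice. Over it lies a convex torus parallel to $\partial Q$, with two dividing curves, each meeting a fibre of $\pi$ once. Hence $t(\xi')=-m$ with $m\in\{0,1\}$.

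Apply Lemma \ref{normal} to $\xi'$. By (T1) and (T2), the collar between $T_i$ and $C'$ is a non-rotative layer $U_i$ followed by a minimally twisting layer $L_i$, possibly trivial, with two dividing curves on each side. If $m=1$, the slopes in $L_i$ increase from $s_i$ to an integer without passing through $\infty$. If $m=0$, they increase from $s_i$ to $\infty$; any further twisting is invariant by (T2), and we absorb it into $C'$.

We now close up. Choose a Farey neighbour $\beta_i/\alpha_i<s_i$ of $s_i$ with $\alpha_i$ large, and attach a solid torus $V_i$ with this meridian. Give it a contact structure invariant under the free circle action of slope $s_i$, divided by $d_i$ arcs which join with those of $U_i$ into a single arc. This is possible because every crossingless matching can be closed into one circle by another. We obtain a Seifert manifold $Y$ with homotopic contact structures $\eta$ and $\eta'$ extending $\xi$ and $\xi'$.

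For $\eta'$ the union $V_i\cup U_i$ is a standard neighbourhood. Since $s_i$ is the upper Farey parent of $\beta_i/\alpha_i$, it is the first step of the shortest path to the outer slope of $L_i$. So $W_i=V_i\cup U_i\cup L_i$ is tight by (T3).

Let $\widetilde Y$ be the double cover of $Y$ which orients the base, and let $\widetilde\eta$, $\widetilde\eta'$ be the lifts. By \eqref{index} the Euler number $\widetilde e$ of $\widetilde Y$ tends to $-2\chi(R)/n>0$ as all $\alpha_i\to\infty$. Let $X$ be the minimal resolution of the complex orbifold disc bundle bounded by $\widetilde Y$. It is the plumbing of a central surface $\Sigma$, with $\chi(\Sigma)=2\chi(B)$ and $\Sigma^2=2b$, and of two legs for each $i$. If the legs have $\ell$ spheres in total, then
$$\chi(X)=2\chi(B)+\ell,\qquad \sigma(X)=1-\ell.$$
For a plane field $\zeta$ on $\widetilde Y$ with torsion Euler class put
$$\delta(\zeta)=4d_3(\zeta)+2\chi(X)+3\sigma(X),$$
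where $d_3$ is Gompf's invariant \cite{Go}. Thus $\delta(\zeta)=c_1(J)^2$ when $\zeta$ is the field of complex tangencies of an almost complex structure $J$ on $X$.

Consider one leg and drop the index $i$. Its spheres $v_1,\dots,v_s$ have squares $-a_1,\dots,-a_s$, where $\alpha/\beta=[a_1,\dots,a_s]$ and $a_l\geq2$. Define
$$u_0=n,\qquad u_1=y,\qquad u_{l+1}=a_lu_l-u_{l-1}.$$
By induction $u_{l+1}=\alpha^{(l)}y-\beta^{(l)}n$, where $\alpha^{(l)}/\beta^{(l)}=[a_1,\dots,a_l]$. The fractions $\beta^{(l)}/\alpha^{(l)}$ increase to $\beta/\alpha<y/n$, so all $u_l$ are positive. The last but one is the lower Farey parent of $\beta/\alpha$, that is $(\alpha^{(s-1)},\beta^{(s-1)})=(\alpha-n/d,\beta-y/d)$. Hence $u_s=u_{s+1}=d$. Summing over one leg for each $i$, we get a non-negative integer
$$\kappa=(n-1)k+\sum_v(u_v-1)(a_v-2).$$

\begin{lemma}\label{first}
As all $\alpha_i\to\infty$, the difference $\delta(\widetilde\eta)-2\kappa$ tends to $0$.
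\end{lemma}
\begin{proof}
In this proof $i$ and $j$ run over all legs of $X$. Let $w_i\in H_2(X;\mathbb Q)$ pair to $1$ with the last sphere of the $i$-th leg, and to $0$ with all other vertices. Inverting the intersection matrix gives $w_i\cdot w_j=\lambda_{ij}-\delta_{ij}$, where
$$\lambda_{ij}=\frac1{\alpha_i\alpha_j\widetilde e}+\delta_{ij}\frac n{d_i\alpha_i}\longrightarrow0.$$
Two regular fibres of $\widetilde Y$ have linking number $-1/\widetilde e$. It follows that $-\lambda_{ij}$ is the linking number of orbits of slopes $s_i$ and $s_j$ in $V_i$ and $V_j$.

Let $K$ be the canonical class of $X$, and put $Z=(n-1)\Sigma+\sum_v(u_v-1)v$. Adjunction gives $K\cdot\Sigma=2k$ and $K\cdot v=a_v-2$, so $K\cdot Z=2\kappa$. By \eqref{index} and the recursion, $K-Z=\sum(d_i-1)w_i$. Since $Z\cdot w_i=d_i-1$, we obtain
$$K^2=2\kappa+\sum_{i,j}(d_i-1)(d_j-1)\lambda_{ij}.$$
The complex tangencies of $\partial X$ form a plane field $H$ transverse to the fibres, and $\delta(H)=K^2$. It remains to show that $d_3(\widetilde\eta)-d_3(H)\to0$.

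Near $T_i$ the circle action of slope $s_i$ is the lift of the rotation of a collar of $\partial R$, so it preserves $\xi$. We take $H$ invariant under this action on $V_i$. Outside the solid tori, linear interpolation between the contact form and a connection form is a homotopy from $\widetilde\eta$ to $H$. It is invariant near the boundary, and it carries the direction of the fibres to a trivialisation of $H$.

A meridian of $V_i$ meets the dividing set $2d_i$ times. So, relative to these trivialisations, the Euler numbers of $\widetilde\eta$ and $H$ on a meridian disc have absolute value at most $d_i+1$. These numbers classify invariant plane fields on $V_i$. Therefore $\widetilde\eta$ is obtained from $H$, up to homotopy, by a bounded number of Lutz twists along orbits in the $V_i$.

A Lutz twist changes $d_3$, up to sign, by the self-linking number of the knot; the computation in \cite{DGS2} applies equally with rational linking numbers. We compute this self-linking number with a section which extends the trivialisation and is invariant on each $V_i$. Its zeros are a bounded number of orbits, so the result is a linear combination of the $\lambda_{ij}$ with bounded coefficients.
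\end{proof}

\begin{lemma}\label{second}
If $m=1$, then $\delta(\widetilde\eta')\le0$. If $m=0$, then $\delta(\widetilde\eta')\le2\chi(B)-2k$, and this bound improves by $\frac12$ if some leg has $a_1=2$.
\end{lemma}
\begin{proof}
Let $m=1$. By Lemma \ref{stein}, $\eta'$ has a Stein filling whose double cover is $X$. The first Chern class of the lifted Stein structure is invariant under the deck transformation. That transformation reverses the orientation of $\Sigma$, so it acts by $-1$ on the line orthogonal to the legs. Hence $c_1$ lies in the span of the legs, which is negative definite.

Let $m=0$. Replace the lifts of the $W_i$ by standard neighbourhoods with meridian $0$. This gives an invariant structure on the circle bundle of Euler number $2b\le0$ over $\Sigma$. By (T3) we recover $\widetilde\eta'$ from it by contact $(-\alpha_i/\beta_i)$-surgeries on Legendrian fibres.

The deck transformation exchanges the positive and negative parts of $\Sigma$, so they have the same Euler characteristic. An invariant plane field is a section of a sphere bundle over $\Sigma$. Up to homotopy relative to a union of discs, it is determined by the difference of these Euler characteristics. To compute $d_3$ we may thus assume that both parts are copies of a disc or of an annulus $S$. The invariant structure is then obtained from the boundary of the Stein domain $S\times D^*S^1$ by $q=-2b$ contact $(+1)$-surgeries on Legendrian fibres.

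Let $X'$ be this domain together with all $q+\ell$ handles, so that $\chi(X')=q+\ell$. Let $\Lambda$ be the orthogonal sum of $\langle1\rangle^q$ and the lattices of the legs. Let $\phi\in\Lambda^*$ equal $1$ on the first $q$ generators and on the first vertex of each leg, and $0$ on the other vertices. Modulo null classes from $S\times D^*S^1$, the intersection form of $X'$ is $\ker\phi$. We have $\phi^2=-\widetilde e<0$, so $\sigma(X')=q-\ell+1$.

Let $\mathbf r\in\Lambda^*$ record the rotation numbers with respect to an invariant trivialisation. It is supported on the legs, so $\mathbf r^2\le0$. It takes opposite values on the two legs over each $W_i$, because the deck transformation reverses the fibres. Hence $\mathbf r\cdot\phi=0$, and the formula of \cite{DGS1} gives
$$4d_3(\widetilde\eta')=\mathbf r^2-2\chi(X')-3\sigma(X')+4q=\mathbf r^2-q+\ell-3.$$
Therefore $\delta(\widetilde\eta')=\mathbf r^2+2\chi(B)-2k$. Finally, if $a_1=2$, the first knot of the leg is a fibre stabilised once. Then $\mathbf r(v_1)=\pm1$, and $\mathbf r^2\le-\frac12$ by the Cauchy--Schwarz inequality.
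\end{proof}

\begin{proof}[Proof of Proposition \ref{list}]
Since $\eta$ and $\eta'$ are homotopic, Lemma \ref{first} gives $\delta(\widetilde\eta')>2\kappa-\frac12$ for large $\alpha_i$. Note also that when $k=0$, equation \eqref{index} reads
\begin{equation}\label{kzero}
\sum_i(y_i-1)=(n-1)\chi(B).
\end{equation}

Suppose that $\kappa>0$. Lemma \ref{second} then forces $m=0$, $\chi(B)=1$, $k=0$, $\kappa=1$, and $a_1\geq3$ on every leg. Thus $1=\kappa\geq\sum(y_i-1)=n-1$, so $n=2$ and some $s_i$ equals $1$. For that leg $\beta_i/\alpha_i$ is close to $1$, so $a_1=2$. This is a contradiction.

Hence $\kappa=0$, so $k=0$ and \eqref{kzero} holds. For $B=\K$ this is (K). For $B=\R P^2$, every leg with $y_i>1$ has $a_1=2$. Then $2y_i-n=u_2\geq1$, that is $y_i-1\geq(n-1)/2$. By \eqref{kzero} only (M) and (P) are possible.
\end{proof}

\subsection{The vanishing criterion}

\begin{proof}[Proof of Theorem \ref{local}]
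We first construct the embeddings. If $n=1$, then $C\subset S^*B$, which is Stein fillable.

If $R$ is orientable, embed it with connected complement in a closed orientable surface $\Sigma$ such that $\chi(\Sigma)$ is negative and divisible by $n$. The degree $n$ fibrewise covers of $S^*\Sigma$ form a non-empty torsor over $H^1(\Sigma;\Z/n\Z)$, and this group surjects onto $H^1(R;\Z/n\Z)$. So one of these covers contains $C$. It is strongly fillable by Lemma \ref{weak}.

If $\gcd(n,h)=1$, the lattice generated by $(0,2\pi n)$ and $(1,2\pi h)$ in the $(y,\theta)$-plane has a basis $(n,0)$, $(y_0,2\pi)$. Moving $y_0$ to $0$ deforms $N_{n,h}$ through contact manifolds to the unit cotangent bundle of a flat Klein bottle. By Gray's theorem $N_{n,h}\cong S^*\K$, which is Stein fillable.

Conversely, let $R$ be non-orientable and $n\geq2$, and suppose that $C$ does not kill the invariant. If $R$ is a M\"obius band, then $C=Q\subset N_{n,1}$. Otherwise Corollary \ref{genus} and Proposition \ref{list} leave the cases (K), (M) and (P). By Lemma \ref{extend}, a torus with $y_i=1$ can be filled by the neighbourhood of a regular Legendrian fibre, and a torus with $y_i=(n+1)/2$ by that of a fibre of multiplicity two. So (P) is excluded by Lemma \ref{flat}, and in case (M) we have $C\subset Q\subset N_{n,1}$. In case (K) the fillings give some $N_{n,h}$, and Proposition \ref{torus} applied to a curve $\{x=\mathrm{const}\}$ shows that $\gcd(n,h)=1$.
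\end{proof}

\section{Contact structures with negative twisting on Seifert manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
An overtwisted structure has $t=0$, so $\xi$ is tight. By Lemma \ref{normal}, $Y$ is the union of a Legendrian bundle $C$ of degree $n$ and solid tori $V_i$, with meridians $r_i$ and boundary slopes $s_i=y_i/n$. A convex torus with two dividing curves whose slope has denominator $\nu$ contains a Legendrian fibre with twisting $-\nu$. By (T1) and maximality, every slope occurring in $V_i$ therefore has denominator at least $n$. In particular $\gcd(y_i,n)=1$ and $r_i<s_i$. If $n=1$, then $\xi$ is Stein fillable by Lemma \ref{stein}.

Let $n\geq2$, and let $\rho_i$ be the lower Farey parent of $s_i$. Its denominator is smaller than $n$, so $\rho_i\le r_i$. By Lemma \ref{extend}, filling $C$ along the slopes $\rho_i$ gives a Legendrian fibration $(Y_0,\xi_0)$. By (T3), $\xi$ is obtained from it by negative contact surgeries on the cores for which $r_i\neq\rho_i$.

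Suppose that $B$ is not orientable and $\tc(\xi)\neq0$. No $y_i$ is divisible by $n$, so $R$ is not a M\"obius band and (M) does not occur. The proof of Theorem \ref{local} then shows that we are in case (K), and that $Y_0=N_{n,h}$ with $\gcd(n,h)=1$. That manifold is Stein fillable, and so are its negative contact surgeries. Together with Theorem \ref{props} this proves (2).

Suppose that $B$ is orientable. By Lemma \ref{weak}, $\xi$ is weakly fillable. It is strongly fillable if $e(Y)\neq0$, and also if $e(Y_0)\neq0$, since then $\xi_0$ is. If both numbers vanish, then $\sum(r_i-\rho_i)=0$, so $\xi=\xi_0$. The base orbifold has Euler characteristic $-n\,e(Y)=0$ and is flat.

In this last case $(Y,\xi)$ is a quotient of $(\R^3,\ker(\cos\theta\,dx+\sin\theta\,dy))$. The coordinate $\theta$ makes it a torus bundle over $\R/\Theta\Z$ for some $\Theta>0$. The monodromy is the rotation by $\Theta$ followed by a translation, which we remove by Gray's theorem. If $\Theta>2\pi$, then $\xi$ has positive Giroux torsion and $c(\xi)=0$.

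If $\Theta\le2\pi$ there are two possibilities, because the rotation preserves a lattice. If $2\pi/\Theta\in\{1,2,3,4,6\}$, then $Y$ is the unit cotangent bundle of a flat orbifold, and Lemma \ref{stein} applies. Otherwise $\Theta$ is $4\pi/3$, $3\pi/2$ or $5\pi/3$. These are the rotational structures with twisting between $\pi$ and $2\pi$ on elliptic torus bundles, and they are Stein fillable \cite{GL,MRW}. Together with Theorem \ref{props} this proves (1).
\end{proof}

\section{Anosov Reeb flows with trivial contact invariant}

Let $B$ be the hyperbolic orbifold $\R P^2(3,5)$. Let $Y$ be the Seifert manifold over $B$ with $b=-1$ and meridians $2/3$ and $2/5$; it is a rational homology sphere. Since
$$7\Big(-1+\frac23+\frac25\Big)=-7+\Big(4+\frac23\Big)+\Big(2+\frac45\Big),$$
its fibrewise quotient of degree $7$ has invariants $(-1;\frac23,\frac45)$, which are those of $S^*B$. So $Y$ carries a Legendrian fibration $\xi$ of degree $7$, whose Reeb flow lifts the geodesic flow and is Anosov. Here $(y_1,y_2)=(5,3)$, so $\tc(\xi)=0$ by Proposition \ref{list}. We make this example hyperbolic with the surgery of Foulon and Hasselblatt \cite{FH}. We recall their construction because its sign matters.

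\begin{proof}[Proof of Theorem \ref{anosov}]
The orbifold group of $B$ has no element of order two, so the stabiliser of an axis is cyclic. Call a closed geodesic two-sided if the generator preserves orientation. Such geodesics are dense in the unit tangent bundle. We choose finitely many whose lifts fill a closed oriented surface $\widehat B$ covering $B$, and we coorient them. Let $L\subset Y$ be the Legendrian link lying over their unit conormals. The corresponding link in $S^*\widehat B$ has one component over each geodesic of a filling system, so its complement is hyperbolic \cite{FH,CR}. The manifold $Y\setminus L$ is commensurable with that complement, hence hyperbolic too.

Near a component of $L$, the covectors based on the geodesic form a thin annulus transverse to the flow. Let $s$ be arc length, $w$ the value of the covector on the unit tangent vector, and $\tau$ the flow time. The contact form is $d\tau+w\,ds$. Cut along $\tau=0$ and glue the incoming side to the outgoing side by
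$$(w,s)\longmapsto(w,s+f(w)),$$
where $f'$ is non-negative and even, and $f$ increases from $0$ to $q$ times the length of the component. This map changes $w\,ds$ by the differential of a compactly supported function, which is small if the annulus is thin. So, after a time change, the new flow is the Reeb flow of a contact structure $\xi_q$ on the new manifold $Y_q$. The coordinates $(\tau,w,s)$ are positive, and the new meridian is the old one plus $q$ contact longitudes. Performed on all components, this is therefore contact $(1/q)$-surgery on $L$.

Transversely to the flow use the Jacobi coordinates $(J,J')$, which are defined up to a common sign. The geodesic flow and the gluing act by
$$\begin{pmatrix}\cosh\tau&\sinh\tau\\ \sinh\tau&\cosh\tau\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&(1-w^2)f'(w)\\0&1\end{pmatrix}.$$
Hence the cone $JJ'\geq0$ is strictly preserved and exponentially expanded in forward time. The same holds for the cone $JJ'\le0$ in backward time. So the Reeb flow of $\xi_q$ is Anosov for every $q>0$.

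Contact $(1/q)$-surgery consists of $q$ contact $(+1)$-surgeries, so $c(\xi_q)=0$ by Theorem \ref{props}(3). Legendrian surgeries lead back from $\xi_q$ to $\xi$, which is not weakly fillable, so neither is $\xi_q$. By Thurston's Dehn surgery theorem the $Y_q$ are hyperbolic for large $q$, and infinitely many are distinct. Finally, $Y_q$ is a rational homology sphere when $\det(I+q\mathcal L)\neq0$, where $\mathcal L$ is the rational linking matrix of $L$ with its contact framing. This excludes only finitely many $q$.
\end{proof}

\section{A remark on weak fillings}

Unlike Ghiggini's examples, the new ones are not weakly fillable. By Theorem \ref{main} this cannot be avoided: among the contact structures with negative maximal twisting number on Seifert manifolds, the weakly fillable ones with $c(\xi)=0$ are exactly the torus bundles with positive Giroux torsion. We have not treated Seifert manifolds with $t(\xi)=0$. We also do not know whether a weakly fillable contact structure with an Anosov Reeb flow can have trivial untwisted invariant.

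\end{document}
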